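\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\P{\mathcal{P}}
\def\H{\mathbb{H}}
\def\Z{\mathbb{Z}}
\def\d{\partial}

\begin{document}

\title{Almost every prime knot has many mutants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the number of mutation classes of prime knots with at most $n$ crossings is a vanishing fraction of the number of such knots. In particular, the Jones polynomial, the HOMFLYPT polynomial and mod $2$ Khovanov homology, even taken together, detect a prime knot with asymptotic probability zero.

Subject code: 57K10, 57K14, 57K32, 05A16.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\P_n$ be the set of isotopy classes of unoriented prime knots in $S^3$ with crossing number at most $n$. A \emph{Conway sphere} for a knot is a sphere meeting it transversely in four points. A \emph{mutation} cuts out a ball bounded by such a sphere and replaces it after a half turn preserving the four points. Two knots are \emph{mutants} if they are related by a sequence of mutations. Many standard invariants agree on mutants, but most knots of small crossing number have no mutant other than themselves. In this paper we show that the opposite holds for large knots.

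\begin{theorem}\label{main}
Let $m_n$ be the number of mutation classes which meet $\P_n$. Then $m_n/|\P_n|\to0$ as $n\to\infty$. Hence, for each $k$, the proportion of knots in $\P_n$ with at least $k$ distinct mutants in $\P_n$ tends to one.
\end{theorem}

The second statement follows from the first, as at most $km_n$ knots are exceptions. Identifying mirror images changes the counts by a factor of at most two.

The \emph{detection rate} of a knot invariant is the number of values it takes on $\P_n$, divided by $|\P_n|$. It is an upper bound for the proportion of knots in $\P_n$ which the invariant determines. Theorem \ref{main} says that the detection rate tends to zero for every invariant which is unchanged by mutation. This applies, separately or together, to the Alexander, Jones, HOMFLYPT and Kauffman polynomials, all coloured Jones polynomials \cite{MT}, odd and mod $2$ Khovanov homology \cite{Bl,We}, and the double branched cover \cite{Vi}.

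Kelom\"aki, Lacabanne, Tubbenhauer, Vaz and Zhang \cite{KLTVZ} proved that the detection rates of many such invariants decay exponentially on prime \emph{alternating links}, and left the case of all prime knots open. Their proof uses the flyping theorem and the enumeration of Sundberg and Thistlethwaite \cite{ST}. Chapman \cite{Ch1,Ch2} proved pattern theorems, in the sense of Kesten \cite{Ke}, for knot diagrams and for alternating knots. For general knots there is no description of the minimal diagrams, and it is not known whether mutation preserves crossing number. The closest results in that generality are those of Malyutin \cite{Ma} and Belousov and Malyutin \cite{BM}, that hyperbolic links and knots are not generic, and we use their device of tying two parallel strands in a knot. Our argument treats all prime knots, but unlike \cite{KLTVZ} it gives no rate. In particular, we do not prove exponential decay.

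The argument runs as follows. Choose one knot from each mutation class. We insert a bounded number of recognizable tangles, called markers, into its diagram. Each marker has two forms, which differ by a mutation, so each choice of positions gives a cube of mutant knots. We pay for the new crossings by deleting a piece of the diagram with many crossings and a short boundary, and we use further markers to remember where that piece was. The original knot may contain many markers already, so a single new knot does not reveal which ones were inserted. However, the direction of the cube does, and linear algebra shows that $\P_n$ has at least as many elements as there are directions of cubes inside it.

It remains to see that different positions usually give different directions. The positions we use are the triangles of a cell decomposition of the knot complement. If they fall into boundedly many topological classes, then each hyperbolic piece of the complement is cut up by boundedly many ideal triangles. This bounds its volume above and its systole below, and leaves too few knots to matter.

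Section \ref{defs} contains definitions and standard results. In Section \ref{markers} we construct the markers and count cubes, and in Section \ref{windows} we insert them into diagrams. Section \ref{ideal} proves a finiteness theorem for hyperbolic manifolds, which we apply to knots in Section \ref{few}. We prove Theorem \ref{main} in Section \ref{final}.

\section{Preliminary definitions}\label{defs}

Homeomorphisms of $3$-manifolds preserve orientation. We write $E(K)$ for the exterior of a knot $K$, and $-K$ for the reverse of an oriented knot. Ernst and Sumners \cite{ES} showed that $|\P_n|\ge(2^{n-2}-1)/3$ for $n\ge4$.

\subsection{Knot exteriors}

The JSJ tori cut $E(K)$ into hyperbolic and Seifert fibred \emph{pieces}. These form a tree, rooted at the piece containing $\d E(K)$. Each piece, together with all the pieces below it, is the exterior of a knot. We call these knots the \emph{companions} of $K$, and include $K$ among them. According to its root piece, a non-trivial knot is a torus knot, a cable, a connected sum of prime knots, or a \emph{hyperbolic splice} $L(K_1,\dots,K_k)$ with $k\ge0$; see Budney \cite{Bu}. In the last case $L=L_0\cup\dots\cup L_k$ is a hyperbolic link such that $L_1\cup\dots\cup L_k$ is an unlink. The exterior $E(K_i)$ is glued to that of $L$ along the $i$-th torus, exchanging meridians and longitudes.

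Lackenby \cite{La2} proved that if $K\in\P_n$, then every companion of $K$ has crossing number at most $10^{13}n$. The same bound therefore holds for its genus. As $E(K)$ has a triangulation with $O(n)$ tetrahedra, the Gromov norm gives a constant $v$ such that the hyperbolic pieces have total volume at most $vn$.

Fix an oriented, non-invertible hyperbolic knot $J$ of volume at least $4v$. The pretzel knot $P(3,5,\dots,2k+1)$ has these properties for large odd $k$, by \cite{BZ,La1}. A \emph{$J$-leaf} is a piece homeomorphic to $E(J)$. We may \emph{reverse} a $J$-leaf by regluing it using $-\mathrm{id}$ on its boundary torus, which gives another knot in $S^3$. Two knots have the same \emph{shape} if they differ by reversing $J$-leaves. A knot in $\P_n$ has at most $n/4$ such leaves, so
\begin{equation}\label{shape}
\text{each shape contains at most $2^{n/4}$ knots of $\P_n$.}
\end{equation}

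\subsection{Tangles}

A \emph{tangle} is a ball containing two disjoint properly embedded arcs. We regard knots and tangles as orbifolds, with cone angle $\pi$ along the strands, and use the words irreducible and incompressible in this sense. Thus a non-trivial knot is prime exactly when its orbifold is irreducible. Gluing irreducible orbifolds along incompressible boundary components gives an irreducible orbifold, in which the gluing surfaces are incompressible.

Bonahon and Siebenmann \cite{BS} showed that the orbifold of a prime knot has a \emph{canonical splitting} along finitely many Conway spheres and tori, unique up to isotopy. A finite volume hyperbolic suborbifold bounded by incompressible Conway spheres is isotopic to a component of this splitting.

Let $Z$ be a non-trivial oriented knot. Take two vertical strands in a ball, remove a neighbourhood of a horizontal circle around them, and glue in $E(Z)$, exchanging meridians and longitudes. This ties the pair of strands in the knot $Z$, and we call the result the \emph{doubled tangle} $D(Z)$. Its double branched cover consists of two copies of $E(Z)$ glued to the product of a circle and a pair of pants. So $D(Z)$ is irreducible with incompressible boundary, and the only component of its canonical splitting which meets the strands is Seifert fibred. A tangle whose strands are parallel is either trivial or doubled.

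Turning $D(J)$ upside down gives $D(-J)$. We call the replacement of either of these by the other a \emph{flip}. A flip is a mutation. Its effect on the knot exterior is to reglue a copy of $E(J)$ by $-\mathrm{id}$.

\subsection{Sites}

Fix a minimal diagram for each prime knot $K$. It gives a cell decomposition of the quotient space $S^3/K$, with one vertex, an edge at each crossing, a $2$-cell for each region, and two $3$-cells \cite{Me}. The corners of a $2$-cell correspond to the sides of its region. Subdivide each $2$-cell with more than three corners by a zigzag of diagonals, so that each corner belongs to at most three triangles.

Each triangle contains a \emph{tripod}, a copy of the letter Y joining its three corners. We order the ends of the tripod, and regard it as lying in $E(K)$ with its ends on the boundary. Let $\Omega$ be the set of boundary planes of the universal cover of $E(K)$. The tripod is a \emph{site} if the ends of a lift lie on three different planes.

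Consider triples $(K,x,y)$ consisting of a knot and two tripods in its exterior. We call triples \emph{equivalent} if they are related by homeomorphisms, and by flips in balls which miss the tripods. Equivalent triples have mutant knots.

\section{Markers}\label{markers}

In this section we construct two mutant tangles which can be recognized from the knot type, and use them to bound $|\P_n|$ from below.

Let $Q$ be the double of the right-angled ideal hyperbolic octahedron. This hyperbolic orbifold is $S^3$ with six balls removed, and its singular set consists of the twelve edges of the octahedral graph. Choose hyperbolic knots $J_1=J,J_2,\dots,J_5$, distinct as unoriented knots. Fill five of the balls with $D(J_1),\dots,D(J_5)$, attached so that the strands follow an Euler circuit of the graph. The result is a tangle $\tau^+$, which is irreducible with incompressible boundary. Let $\tau^-$ be obtained from it by flipping $D(J_1)$.

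\begin{lemma}\label{rigid}
The tangles $\tau^+$ and $\tau^-$ are not homeomorphic. A self-homeomorphism of either is isotopic to the identity on the four-punctured boundary sphere.
\end{lemma}

\begin{proof}
A homeomorphism between two of these tangles may be isotoped to preserve $Q$. It then preserves each cusp, as the $J_i$ are distinct. Each singular edge is determined by its two cusps, so the four cone points of each cusp cross-section are fixed. By Mostow rigidity, the map on each cross-section is isotopic to an orientation preserving Euclidean isometry. Such an isometry fixing all four cone points is the identity.

If the homeomorphism took $\tau^+$ to $\tau^-$, it would therefore give a homeomorphism from $D(J)$ to $D(-J)$ fixing the boundary. Deleting one strand would show that $J=-J$.
\end{proof}

A \emph{marker} in a prime knot is a ball with incompressible boundary whose tangle is homeomorphic to $\tau^+$ or $\tau^-$, and whose complementary tangle is not doubled. By Lemma \ref{rigid}, a marker has a sign, and its boundary has a parametrization which is well defined up to isotopy.

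The copy of $Q$ in a marker is a component of the canonical splitting. It determines the marker, as exactly five of its six complementary tangles are doubled. No doubled tangle contains another such component. So, up to isotopy, the markers of a prime knot form a canonical finite collection of disjoint balls. Delete their interiors, keeping the boundary parametrizations, and call the result the \emph{skeleton} of the knot. Changing the sign of a marker gives a prime knot with the same skeleton.

A \emph{$k$-cube} consists of a prime knot with an ordered list of $k$ of its markers, together with the knots obtained from all $2^k$ choices of signs for these markers. Two cubes are \emph{parallel} if there is a homeomorphism between their skeletons which respects the parametrizations and the lists. The following is a version, allowing for symmetries, of the reverse Sauer inequality of Bollob\'as and Radcliffe \cite{BR}.

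\begin{proposition}\label{cubes}
The $k$-cubes all of whose knots lie in $\P_n$ form at most $k!\,|\P_n|$ parallelism classes.
\end{proposition}

\begin{proof}
Call the homeomorphism class of a skeleton, with an unordered set of $k$ of its boundary spheres, a \emph{direction}. For a direction $\ell$ define an invariant of prime knots by
\[ \Phi_\ell(K)=\sum_{I'}\ \prod_{B\in I'}\operatorname{sign}(B), \]
where $I'$ runs over the sets of $k$ markers of $K$ which have direction $\ell$.

Take a cube with marker set $I$ and knots $K_\eta$, for $\eta\in\{\pm1\}^I$, and consider
\[ \sum_\eta\Big(\prod_{B\in I}\eta_B\Big)\Phi_\ell(K_\eta). \]
A set $I'\ne I$ omits some marker of $I$, and summing over the sign of that marker cancels its contribution. So the sum is $2^k$ if $I$ has direction $\ell$, and zero otherwise. As $\ell$ runs over the directions of cubes in $\P_n$, the functions $\Phi_\ell$ are therefore linearly independent on $\P_n$. Hence there are at most $|\P_n|$ such directions, and each gives at most $k!$ parallelism classes.
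\end{proof}

\section{Windows}\label{windows}

In this section we encode a knot with two sites by a cube, without increasing the number of crossings.

\begin{theorem}\label{encode}
There is a constant $C$ such that the following holds for all large $n$. After discarding at most $2^{n/2}$ knots from $\P_n$, and at most $C$ sites from each remaining knot, the triples $(K,x,y)$, where $x$ and $y$ are distinct sites of $K$, form at most $C|\P_n|$ equivalence classes.
\end{theorem}

\subsection{Choosing crossings to delete}

Call a crossing \emph{plain} if the Wirtinger generators of its four edges are equal in the knot group, and \emph{essential} otherwise.

\begin{lemma}\label{plain}
There is $\epsilon>0$ such that, for large $n$, at most $2^{n/2}$ prime knots have a diagram with fewer than $\epsilon n$ essential crossings.
\end{lemma}

\begin{proof}
Suppose there are $t$ essential crossings. Replacing the relations at each plain crossing by the equality of its four generators does not change the group. The new presentation has one generator for each component of the projection minus the essential crossings.

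Contract each such component to a vertex, joined to the essential crossings at which it ends. This gives a connected plane graph with $4t$ edges. It determines the presentation once each edge is labelled as over or under, and as incoming or outgoing. The number of labelled graphs is at most exponential in $t$ \cite{Tu}. Finally, the group of a prime knot determines the knot up to mirror image \cite{GL,Wh}.
\end{proof}

We discard these knots. Each $\tau^\pm$ can be drawn in a disc so as to realize any of the three pairings of four boundary points. Fix such drawings, using the same boundary parametrization for the two signs, and let $c$ bound their numbers of crossings.

For a set $U$ of crossings, let $b(U)$ be the number of edges joining $U$ to its complement. Choose $\delta>0$ with $28c\delta<\epsilon$. By the separator theorem of Lipton and Tarjan \cite{LT} there is a constant $A$ with the following property: a planar graph with at most $n$ vertices, of degree at most four, can be cut into connected parts with at most $A$ vertices by deleting at most $\delta n$ edges. The numbers $b(U)$ for these parts sum to at most $2\delta n$. So the parts with $|U|<14c\,b(U)$ contain fewer than $\epsilon n$ vertices in all.

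For each remaining knot we may therefore fix a connected set $U$ of crossings, containing an essential crossing, such that
\begin{equation}\label{room}
14c\,b(U)\le|U|\le A.
\end{equation}
Write $b=b(U)$. For large $n$ there are crossings outside $U$, so $b\ge2$.

Let $\Delta$ be a regular neighbourhood, in the projection sphere, of the subgraph induced on $U$, together with the complementary discs which contain no crossings. This is a connected planar surface. The diagram meets each of its boundary components at least twice, and meets its boundary $b$ times in all. Discard the sites with an end on an edge contained in $\Delta$. There are at most $12A$ of these.

Let $x$ and $y$ be distinct remaining sites. Push the knot along the three legs of $x$, so that it meets a small disc about the centre of $x$ in three disjoint arcs. Do the same for $y$. This creates no crossings. Thicken the two discs and $\Delta$ to disjoint handlebodies, which we call the \emph{windows}. The tripods now lie in their windows.

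\begin{lemma}\label{primewindows}
A sphere which misses the windows and meets $K$ twice bounds a ball which contains no window and meets $K$ in an unknotted arc.
\end{lemma}

\begin{proof}
As $K$ is prime, one side of the sphere is a ball meeting $K$ in an unknotted arc. The complement of this arc has cyclic fundamental group, generated by a meridian. So a crossing in that ball would be plain, and a tripod in it would not be a site.
\end{proof}

\subsection{Grilles}

We now replace the part of the diagram in each window by a planar four-valent graph, called a \emph{grille}.

First consider a disc with $2m\ge6$ marked boundary points. Draw concentric cycles with vertices $v_1,\dots,v_{2m}$ and $u_1,\dots,u_m$. Join $u_i$ to $v_{2i-1}$ and $v_{2i}$, and join each $v_j$ to a boundary point by a \emph{leg}. Edges other than legs are \emph{internal}. The \emph{faces} are the central $m$-gon, and the triangles and quadrilaterals between the two cycles.

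For $\Delta$, first move the boundary across a strand, if necessary, so that there are at least six marked points. Cut $\Delta$ into a disc along at most $b/2-1$ arcs, and put two new marked points on each arc. Draw the grille in the disc, and reglue. Across each arc, the legs join up into two parallel edges. We count these as internal, and the quadrilateral between them as a face. The disc has at most $3b$ marked points, so the three grilles have at most $9b/2+18\le14b$ vertices in all.

The following properties are immediate from the construction.
\begin{enumerate}
\item[(a)] Each vertex has at most one leg, and no internal edge is a loop.
\item[(b)] The internal edges still connect the vertices of a grille after any two edges are deleted, or after all the edges of one face are deleted.
\item[(c)] The faces are embedded discs, their union contains all the internal edges, and the window is a regular neighbourhood of this union.
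\end{enumerate}

The three grilles, with the part of $K$ outside the windows, form a connected four-valent spatial graph $G$. In particular its exterior is irreducible, and every transverse sphere meets it an even number of times. Choose an Euler circuit of $G$. In a small ball about each vertex insert $\tau^+$ or $\tau^-$, with the pairing given by the circuit. Each choice of signs gives a knot, which has at most $n$ crossings by \eqref{room}.

\begin{lemma}\label{iscube}
These knots are prime, and the vertex balls are markers.
\end{lemma}

\begin{proof}
It suffices to show that the orbifold outside the vertex balls is irreducible with incompressible boundary. The complement of a vertex ball is then not doubled, as it contains another copy of $Q$.

Suppose the sphere about a vertex has a compressing disc. Joining this disc to half of the sphere gives a sphere which meets $G$ in just two points, on two half-edges at that vertex. By (a), one of them belongs to an internal edge, whose endpoints are then separated. This contradicts (b).

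Spheres missing $G$ bound balls, so consider a sphere $S$ which misses the vertex balls and meets $G$ twice. By (b), it does not separate the vertices of any grille. If $S$ meets an internal edge, it therefore meets that edge twice, and cuts off a ball containing only an arc of it. This arc is a summand of the boundary of a face, so it is unknotted.

Otherwise $S$ meets the faces in circles. A circle innermost on a face cannot separate the two points of $S\cap G$, by parity, so it can be removed using irreducibility of the exterior of $G$. By (c) we may then isotope $S$ off the windows, and Lemma \ref{primewindows} applies.
\end{proof}

We have thus associated a cube in $\P_n$ to $(K,x,y)$. Define its \emph{code} to consist of the combinatorial types of the windows, with their original contents and their grilles, the pairing chosen at each vertex, and an ordering of the vertices. By \eqref{room}, the number of codes is bounded independently of $n$.

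\begin{lemma}\label{decode}
If two such cubes have the same code and are parallel, then they come from equivalent triples.
\end{lemma}

\begin{proof}
We first show that, in either cube, the markers other than the vertex balls can be isotoped off the windows. They may be taken disjoint from the vertex balls. Their boundaries are incompressible, so we may remove all circles of intersection with the faces.

Suppose that such a marker $B$ still meets a face. A component of the intersection is a disc whose boundary contains one or both strands of $B$. If it contains one, then that strand is parallel into $\d B$ in the complement of the other, so $\d B$ is compressible. If it contains both, then the strands are parallel, so the tangle is trivial or doubled. Neither is true of $\tau^\pm$. Hence $B$ misses the faces, and by (c) we may assume it misses the windows.

Now flip those of the other markers which have negative sign. These flips take place outside the windows, so they replace the original triples by equivalent ones. As the cubes are parallel, there is then a homeomorphism $h$ of $S^3$ which takes one spatial graph to the other and agrees with the given identifications of the vertex balls. We show that $h$ may be isotoped to agree with the identification of the windows given by the code.

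On the tube about an internal edge $e$, the map $h$ differs from this identification by some number $t_e$ of full twists. Let $f$ be a face. The curve in which $f$ meets the boundary of the graph exterior is null-homologous in the exterior. So are its image under $h$ and the corresponding curve for the second graph. Subtracting the last two gives
\[ \sum_{e\subset\d f}\pm t_e\mu_e=0 \]
in the first homology of the exterior, where $\mu_e$ is the meridian of $e$. By Alexander duality, the relations among meridians are the coboundaries of the graph. The support of a non-zero coboundary disconnects the graph, so (b) implies that every $t_e$ is zero.

We may therefore assume that $h$ is standard near the vertices and internal edges. Two discs with the same boundary in an irreducible manifold are isotopic relative to the boundary, so we may make $h$ standard on the faces as well. By (c) it is then standard on the windows. Restoring their original contents, we obtain a homeomorphism of triples.
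\end{proof}

Theorem \ref{encode} now follows by applying Proposition \ref{cubes} to each code.

\section{Ideal triangles}\label{ideal}

In this section we prove the finiteness theorem which we will use to distinguish sites. The volume estimate adapts an argument of Cooper \cite{Co}. The estimate in a tube adapts arguments of White \cite{Wt} and Agol and Liu \cite{AL}.

Let $N=\H^3/\Gamma$ be an oriented cusped hyperbolic manifold of finite volume. We consider alternating integral chains of straight ideal simplices, whose vertices are parabolic fixed points of $\Gamma$. A $3$-chain has a \emph{local degree} at almost every point of $\H^3$, namely the signed number of its tetrahedra containing that point. Call a finite $3$-chain $w$ \emph{fundamental} if $\sum_{g\in\Gamma}gw$ is a cycle of local degree one.

\begin{theorem}\label{finite}
For each $r$, only finitely many manifolds $N$ have a fundamental chain $w$ such that the triangles of $\d w$ lie in at most $r$ orbits of $\Gamma$. There are none for $r=0$.
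\end{theorem}

\begin{proof}
By the J\o rgensen--Thurston theorem \cite{Th}, it suffices to bound the volume of $N$ above and the lengths of its closed geodesics below.

\medskip\noindent\emph{Volume.}
Let $Y\subset\H^3$ be the union of the triangles in the given orbits. This family is locally finite, as the vertices are cusps. Every translate of $w$ has constant local degree on each component $W$ of $\H^3\setminus Y$, and for some translate this degree is non-zero. So $W$ has finite volume, and therefore has trivial stabilizer. The linear isoperimetric inequality gives $2\operatorname{vol}(W)\le\operatorname{area}(\d W)$. Summing over the orbits of components, we obtain $\operatorname{vol}(N)\le\pi r$.

\medskip\noindent\emph{A cycle in a tube.}
Let $V$ be an embedded tube of radius $\rho$ about a primitive closed geodesic. Short geodesics have tubes of large radius, so it suffices to bound $\rho$, which we may assume to be generic. Let $\widetilde V$ be a lift of $V$, with stabilizer $\langle\gamma\rangle$.

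A triangle of $Y$ which meets $\widetilde V$ does so in a compact convex set, which we call a \emph{patch}. There are finitely many patches modulo $\gamma$. A triangle cannot contain two disjoint convex sets which both meet all three sides. As the lifts of $V$ are disjoint, at most $r$ patches, modulo $\gamma$, meet three sides of their triangles.

Assign a weight to each oriented patch modulo $\gamma$. For each segment in which an edge of $Y$ meets $\widetilde V$, impose the equation that the signed sum of the adjacent weights is zero. A solution is a relative $2$-cycle in $(V,\d V)$. We claim that some solution is non-zero in $H_2(V,\d V)=\Z$.

Choose representatives $g$ for the cosets $\langle\gamma\rangle g$, and let $w_0$ be the sum of the finitely many chains $gw$ which meet $\widetilde V$. On simplices meeting $\widetilde V$, the sum $\sum_j\gamma^jw_0$ agrees with $\sum_{g\in\Gamma}gw$. The chain $z=\sum_{j\in\Z}j\,\gamma^jw_0$ is locally finite on $\widetilde V$, and
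\[ z-\gamma z=\sum_j\gamma^jw_0. \]
So the restriction of $\d z$ to $\widetilde V$ is $\gamma$-invariant, and gives a solution. Its intersection number with a generic path from a point $p$ to $\gamma p$ is, up to sign, the change in the local degree of $z$, which is one. This proves the claim.

\medskip\noindent\emph{Bounding the weights.}
The rational solution space is spanned by solutions with minimal support. So there is a primitive integral solution $u$ with minimal support and non-zero homology class. Restrict the matrix of the equations to the $s$ columns in the support of $u$, and delete the zero rows.

This matrix has rank $s-1$, so it has at least $s-1$ rows. Each row has at least two non-zero entries. The sum of the absolute values of all the entries is at most $2s+r$. Hence all but at most $r+2$ of the equations have the form $u_i=\pm u_j$, and the absolute values of the coefficients in the others sum to at most $3(r+2)$.

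Eliminate variables using the equations $u_i=\pm u_j$. By minimality, either only one variable remains, or every remaining variable occurs in one of the other equations. There are thus boundedly many possibilities for the reduced system, and its solution space is a line. So the entries of $u$ are bounded by a constant $C(r)$.

The cycle $u$ therefore has area at most $\pi rC(r)$. In cylindrical coordinates $(t,\theta,l)$ about the core of $V$, the form $\sinh t\,dt\wedge d\theta$ is closed, has norm one, and vanishes on $\d V$. Integrating it over $u$ gives
\[ 2\pi(\cosh\rho-1)\le\pi rC(r), \]
which bounds $\rho$.
\end{proof}

\section{Knots with few classes of sites}\label{few}

In this section we show that, with few exceptions, a knot has many inequivalent pairs of sites. Say that a prime knot $K$ is \emph{$r$-poor} if, after discarding some set of at most $r$ sites, the triples $(K,x,y)$ with $x$ and $y$ distinct sites form at most $r$ equivalence classes.

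\begin{theorem}\label{poor}
For fixed $r$, the number of $r$-poor knots in $\P_n$ is at most $2^{n/4+o(n)}$.
\end{theorem}

\subsection{Shadows}

Let $X$ be a hyperbolic piece of $E(K)$, other than a $J$-leaf, at the root of a companion $L(K_1,\dots,K_k)$. A \emph{target} based at $X$ is one of the following proper degree one maps $f\colon M\to N$, where $M\subset E(K)$.
\begin{itemize}
\item The \emph{unfilled} target is the identity map of $X$.
\item For a \emph{filled} target, $M=X\cup E(K_i)$ for some $i$, the manifold $N$ is the exterior of $L\setminus L_i$, and $f$ pinches $E(K_i)$ to a solid torus. We allow this only when $N$ is hyperbolic.
\end{itemize}
Identify the interior of $N$ with $\H^3/\Gamma$.

Fix a component $\widetilde M$ of the preimage of $M$ in the universal cover of $E(K)$. Each plane in $\Omega$ either is a boundary plane of $\widetilde M$ or lies behind a unique one. Applying a lift of $f$, we obtain a map from $\Omega$ to the parabolic fixed points of $\Gamma$. If some lift of a site $x$ has its ends sent to three distinct points, we call the resulting ordered ideal triangle, modulo $\Gamma$, the \emph{shadow} of $x$ in the target.

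The lifts of the JSJ pieces are arranged in a tree, so the three ends of a lift of $x$ have a median piece. We call its image in $E(K)$ the \emph{centre} of $x$. A lift of $x$ can give a shadow only if its median piece lies in $\widetilde M$. Hence $x$ has at most one shadow in each target, and has none unless $M$ contains its centre.

\begin{lemma}\label{chain}
If the sites of $K$ have at most $q$ distinct shadows in a target $f\colon M\to N$, then $N$ has a fundamental chain whose boundary lies in at most $q$ orbits of triangles.
\end{lemma}

\begin{proof}
Collapse each boundary plane of the universal cover of $E(K)$ to a point. The cell decomposition of $S^3/K$ lifts to this space. Its vertex set is $\Omega$, and the knot group acts freely on the other cells. The lift of $f$ induces a $\pi_1M$-equivariant map $F$ from this complex to the union of $\H^3$ and the parabolic fixed points. It sends each boundary plane of $\widetilde M$, and everything behind it, to a single point.

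Send each vertex, edge and triangle to the simplex spanned by the images of its vertices, and send monogons and bigons to zero. The alternating chain complex of a set is acyclic, so this extends to an equivariant chain map on the $3$-cells. We may take it to vanish on those which miss $\widetilde M$. As $M$ is compact, only finitely many $3$-cells remain modulo $\pi_1M$. Let $w$ be the sum of the images of representatives of these.

Then $\sum_{g\in\Gamma}gw$ is a cycle, obtained by straightening $F$. Straightening does not change the homology class in the end compactification of $N$, so the local degree is $\deg f=1$. Every triangle of $\d w$ is a shadow.
\end{proof}

Define the \emph{type} of a triple $(K,x,y)$, where $x$ and $y$ are sites, to consist of the following data.
\begin{enumerate}
\item[(i)] The shape of the companion rooted at the centre of $x$, if the centre is hyperbolic and is not a $J$-leaf.
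\item[(ii)] The set of oriented isometry classes of triples $(N,T_x,T_y)$, where $N$ runs over the targets in which $x$ and $y$ have shadows $T_x$ and $T_y$. Each is labelled as filled or unfilled.
\end{enumerate}

\begin{lemma}\label{type}
Equivalent triples have the same type.
\end{lemma}

\begin{proof}
It suffices to consider one flip. The two knot exteriors are obtained by gluing $E(J)$ to the same manifold $E_0$, along a torus $T$, and $E_0$ contains the tripods.

If $T$ is compressible in $E_0$, then the copy of $E(J)$ lies in a ball in each exterior. The identity outside this ball extends to a homeomorphism of the exteriors, which respects the homotopy classes of paths in $E_0$ with ends on the knot. So the type is unchanged.

Otherwise the copy of $E(J)$ is a $J$-leaf, and the other pieces are the same for both knots. Each lift of a tripod lies in a copy of the universal cover of $E_0$, in which its centre and its projections to the other pieces may be computed. A pinching map whose domain contains the leaf factors through the map which pinches only the leaf, and that map gives the same manifold for either gluing. So the shadows agree. The companions change only by reversing the leaf, so their shapes agree too.
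\end{proof}

\begin{proposition}\label{structure}
For each $r$ there are a number $r'$ and a finite set $\mathcal L$ of hyperbolic links with the following property. If $K$ is $r$-poor, then those of its companions which are hyperbolic splices have at most $r'$ shapes, and their links belong to $\mathcal L$.
\end{proposition}

\begin{proof}
The group of orientation preserving isometries of $N$ acts freely on the ordered ideal triangles modulo $\Gamma$. So if the retained sites have $q$ distinct shadows in $N$, then fixing $x$ and varying $y$ gives at least $q-1$ isometry classes $(N,T_x,T_y)$. By Lemma \ref{type}, these occur among at most $r$ types.

A type contains at most one unfilled triple. Counting the discarded sites as well, each unfilled target therefore receives at most $2r+1$ shadows. By Lemma \ref{chain} and Theorem \ref{finite}, the hyperbolic pieces of $E(K)$ belong to a finite list depending only on $r$.

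The case $r=0$ of Theorem \ref{finite} shows that each hyperbolic piece other than a $J$-leaf is the centre of some site. By part (i) of the type, the companions rooted at hyperbolic pieces have boundedly many shapes.

Nested companions have different numbers of pieces, and hence different shapes. So any piece has boundedly many hyperbolic pieces above it, and each of these has boundedly many cusps. It follows that a type contains boundedly many filled triples. Repeating the first argument, we find that the manifolds $N$ of the filled targets also belong to a finite list.

Now consider a companion $L(K_1,\dots,K_k)$. The link $L$ is determined by its exterior $X$ and its meridians $\mu_0,\dots,\mu_k$. Filling $X$ along $\mu_0$ gives the exterior of an unlink, possibly empty, which is not hyperbolic. For $i\ge1$, filling along $\mu_i$ gives either a non-hyperbolic manifold or one from a finite list. By Thurston's Dehn surgery theorem \cite{Th}, each slope has finitely many possibilities. So does $L$.
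\end{proof}

\subsection{Counting shapes}

It remains to account for the Seifert fibred pieces. Fix a finite set of variables. An \emph{expression} is an unordered formal sum, possibly empty, of \emph{prime expressions}. A prime expression is a variable, a non-trivial torus knot, or the $(p,q)$-cable of a non-empty expression, with $p\ge2$. Give each variable weight one, and each torus knot weight equal to its genus. Let weight be additive under sums, and give the $(p,q)$-cable of an expression of weight $w$ the weight $pw+(p-1)(|q|-1)/2$. If non-trivial oriented knots are substituted for the variables, then Schubert's formulas show that the weight is at most the genus of the resulting knot.

\begin{lemma}\label{expressions}
There are $e^{o(g)}$ expressions of weight at most $g$.
\end{lemma}

\begin{proof}
Let $A(t)$ and $P(t)$ be the generating functions, by weight, of expressions and of prime expressions. Summing the geometric series in $p$ and $q$ gives, for $0<t<1$,
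\[ P(t)\le C(t)\big(t+A(t^2)-1\big),\qquad A(t)\le\exp\Big(\frac{P(t)}{1-t}\Big), \]
where $C(t)$ is finite and increasing. The same inequalities hold if $A(t)$ and $P(t)$ are truncated at weight $g$, and $A(t^2)$ at weight $g/2$. Since $A(t^2)-1\le t(A(t)-1)$, induction on $g$ shows that $A(t)\le2$ for sufficiently small $t$. The inequalities also show that convergence at $t^2$ implies convergence at $t$. So $A$ converges on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poor}]
Let $K\in\P_n$ be $r$-poor. Choose companions $Y_1,\dots,Y_s$, with $s\le r'$, representing the shapes of the hyperbolic splices among its companions. Order them by number of pieces, and introduce a variable for each orientation of each $Y_j$.

The shape of $K$ is given by an expression in these variables. The shape of $Y_j=L(K_1,\dots,K_k)$ is given by the link $L\in\mathcal L$, with orientations, and by expressions for the $K_i$ in the earlier variables. Thus the shape of $K$ is determined by boundedly many finite choices and boundedly many expressions. Each expression describes a companion of $K$, so has weight at most $10^{13}n$. By Lemma \ref{expressions} there are $e^{o(n)}$ possible shapes, and the theorem follows from \eqref{shape}.
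\end{proof}

\section{Asymptotic proportions}\label{final}

We can now prove Theorem \ref{main}. Let $C$ be the constant of Theorem \ref{encode}, and fix any $r\ge C$. Choose one knot of $\P_n$ from each of the $m_n$ mutation classes. Remove the knots discarded in Theorem \ref{encode}, and those which are $r$-poor. By Theorem \ref{poor}, at least $m_n-2^{n/2}-2^{n/4+o(n)}$ knots remain.

The retained sites of each remaining knot give more than $r$ equivalence classes of triples. Triples belonging to different knots are inequivalent, as these knots are not mutants. Theorem \ref{encode} therefore gives
\[ r\big(m_n-2^{n/2}-2^{n/4+o(n)}\big)\le C|\P_n|. \]
As $|\P_n|\ge(2^{n-2}-1)/3$, it follows that $\limsup m_n/|\P_n|\le C/r$. The constant $C$ does not depend on $r$, so the limit is zero. \qed

\begin{thebibliography}{KLTVZ}

\bibitem[AL]{AL} I. Agol and Y. Liu, \emph{Presentation length and Simon's conjecture}, J. Amer. Math. Soc. 25 (2012).

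\bibitem[BM]{BM} Y. Belousov and A. Malyutin, \emph{Hyperbolic knots are not generic}, arXiv:1908.06187.

\bibitem[Bl]{Bl} J. Bloom, \emph{Odd Khovanov homology is mutation invariant}, Math. Res. Lett. 17 (2010).

\bibitem[BZ]{BZ} M. Boileau and B. Zimmermann, \emph{Symmetries of nonelliptic Montesinos links}, Math. Ann. 277 (1987).

\bibitem[BR]{BR} B. Bollob\'as and A. J. Radcliffe, \emph{Defect Sauer results}, J. Combin. Theory Ser. A 72 (1995).

\bibitem[BS]{BS} F. Bonahon and L. Siebenmann, \emph{The characteristic toric splitting of irreducible compact 3-orbifolds}, Math. Ann. 278 (1987).

\bibitem[Bu]{Bu} R. Budney, \emph{JSJ-decompositions of knot and link complements in $S^3$}, Enseign. Math. 52 (2006).

\bibitem[Ch1]{Ch1} H. Chapman, \emph{Asymptotic laws for random knot diagrams}, arXiv:1608.02638.

\bibitem[Ch2]{Ch2} H. Chapman, \emph{On the structure and scarcity of alternating knots}, arXiv:1804.09780.

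\bibitem[Co]{Co} D. Cooper, \emph{The volume of a closed hyperbolic 3-manifold is bounded by $\pi$ times the length of any presentation of its fundamental group}, Proc. Amer. Math. Soc. 127 (1999).

\bibitem[ES]{ES} C. Ernst and D. W. Sumners, \emph{The growth of the number of prime knots}, Math. Proc. Cambridge Philos. Soc. 102 (1987).

\bibitem[GL]{GL} C. McA. Gordon and J. Luecke, \emph{Knots are determined by their complements}, J. Amer. Math. Soc. 2 (1989).

\bibitem[KLTVZ]{KLTVZ} T. Kelom\"aki, A. Lacabanne, D. Tubbenhauer, P. Vaz and V. L. Zhang, \emph{On detection probabilities of link invariants}, arXiv:2509.05574.

\bibitem[Ke]{Ke} H. Kesten, \emph{On the number of self-avoiding walks}, J. Math. Phys. 4 (1963).

\bibitem[La1]{La1} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, Proc. London Math. Soc. 88 (2004).

\bibitem[La2]{La2} M. Lackenby, \emph{The crossing number of satellite knots}, Algebr. Geom. Topol. 14 (2014).

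\bibitem[LT]{LT} R. J. Lipton and R. E. Tarjan, \emph{Applications of a planar separator theorem}, SIAM J. Comput. 9 (1980).

\bibitem[Ma]{Ma} A. Malyutin, \emph{Hyperbolic links are not generic}, arXiv:1907.04458.

\bibitem[Me]{Me} W. Menasco, \emph{Polyhedra representation of link complements}, Contemp. Math. 20 (1983).

\bibitem[MT]{MT} H. R. Morton and P. Traczyk, \emph{The Jones polynomial of satellite links around mutants}, Contemp. Math. 78 (1988).

\bibitem[ST]{ST} C. Sundberg and M. Thistlethwaite, \emph{The rate of growth of the number of prime alternating links and tangles}, Pacific J. Math. 182 (1998).

\bibitem[Th]{Th} W. P. Thurston, \emph{The geometry and topology of three-manifolds}, Princeton lecture notes, 1979.

\bibitem[Tu]{Tu} W. T. Tutte, \emph{A census of planar maps}, Canad. J. Math. 15 (1963).

\bibitem[Vi]{Vi} O. Viro, \emph{Nonprojecting isotopies and knots with homeomorphic coverings}, J. Soviet Math. 12 (1979).

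\bibitem[We]{We} S. Wehrli, \emph{Mutation invariance of Khovanov homology over $\mathbb F_2$}, Quantum Topol. 1 (2010).

\bibitem[Wt]{Wt} M. White, \emph{A diameter bound for closed, hyperbolic 3-manifolds}, arXiv:math/0104192.

\bibitem[Wh]{Wh} W. Whitten, \emph{Knot complements and groups}, Topology 26 (1987).

\end{thebibliography}

\end{document}
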